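# Nucleosynthesis Bounds on First-Order Phase Transitions from Exact Bubble Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A supercooled first-order phase transition (FOPT) dilutes a pre-existing baryon asymmetry by a different amount at each point, and big bang nucleosynthesis (BBN) limits the resulting inhomogeneity. The most detailed existing bound rests on an assumed spectrum and a cutoff, whose choice moves the limit on the inverse duration $\beta/H$ from about 5 to about 13. We derive the exact nonlinear correlation function of the local reheating model for any nucleation history, and obtain BBN bounds that need neither a spectral shape nor a cutoff. For exponential nucleation in vacuum domination, the variance is $\pi\nu/\sin\pi\nu-1$ with $\nu=3H/\beta$. Deuterium then disfavors $\beta/H\le14.1$ at $1\sigma$ when diffusion is negligible. The range $\beta/H\le8.9$ remains disfavored even if later flows amplify gradients by a factor of about $400\,{\rm GeV}/T_{\rm RH}$. For an arbitrary nucleation history, we bound the inhomogeneity from below by the mean bubble separation, with a constant within 2% of the best possible. For weak transitions, we show that energy carried by runaway walls leaves an inhomogeneity that is not suppressed by $H/\beta$.

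## 1 Introduction

The baryon-to-photon ratio $\eta$ inferred from primordial deuterium agrees with the value from the cosmic microwave background at the percent level. Since the deuterium yield is nonlinear in $\eta$, this agreement also limits spatial variations of $\eta$. Bagherian, Ekhterachian and Stelzl showed that such variations can survive nucleon diffusion even if they arise at TeV temperatures [1]. They also identified the FOPTs proposed for the pulsar timing array (PTA) signal [2] as a target. Azatov and Missoni applied the constraint to several baryogenesis mechanisms [3].

The closest work to ours is that of Tanaka [4]. There, each fluid element is reheated when a wall crosses it, so its baryon-to-entropy ratio $Y_B$ depends on the local transition time. The spectrum of $Y_B$ is assumed to have the shape of the transition-time spectrum of Ref. [5]. For strong transitions, $\beta/H\lesssim10$–$13$ is disfavored if this shape holds on all scales. Only $\beta/H\lesssim5$–$6$ is disfavored if modes above $k_{\rm th}=\beta/(8\pi)^{1/3}$ are dropped, and the PTA conclusion requires the first choice. Two problems are left open there: deriving the spectrum, and going beyond exponential nucleation.

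A linearized estimate gives the similar limit $\beta/H\gtrsim10.3\,\alpha/(1+\alpha)$, where $\alpha$ is the transition strength [6]. Dark-sector transport can erase the inhomogeneity of an asymmetry created at the transition [7]. The energy flux of the walls has recently been included in the computation of curvature perturbations [8].

In this paper, we address both open problems of Ref. [4]. We obtain the nonlinear correlation function imprinted by local reheating, and we correct the weighting of the variance that enters BBN. We then replace the assumed spectrum by inequalities that allow for distortion and mixing on sub-bubble scales. This gives a closed-form bound for exponential nucleation and a nearly optimal bound for all nucleation histories.

We also weaken the assumption of local reheating to a one-sided condition, which we verify for transport along uncollided walls at first order in $\alpha$. For strong transitions this condition remains a hypothesis. All numbers below follow from closed formulas, and no simulation is used.

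## 2 Baryon inhomogeneity from a first-order phase transition

As in Ref. [4], we take the baryon number to be uniform before the transition and conserved during it. The vacuum energy density $\rho_V$ is constant and is released into Standard Model radiation. Bubbles nucleate independently with negligible radius, and their walls move at the speed of light. We leave the nucleation rate $\Gamma(t)$ arbitrary, apart from requiring that every point eventually converts.

A point in the false vacuum has no bubble in its past light cone. The geometry of that cone is therefore exactly that of the unperturbed false vacuum,
$$
H^2=\frac{\rho_V+\rho_R}{3M_{\rm Pl}^2}=H_V^2\left(1+\frac1\alpha\right),\qquad \alpha(t)\equiv\frac{\rho_V}{\rho_R(t)} .
\tag{2.1}
$$
We use this background, with scale factor $a$ and conformal time $\tau$, in place of a volume-averaged one. Each fluid element is labeled by its comoving position $\mathbf x$ before conversion.

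The nucleation events $(\tau_i,\mathbf x_i)$ form a Poisson process with intensity $d\mu\,d^3x$, where $d\mu=\Gamma a^4d\tau$. The element $\mathbf x$ converts at
$$
\tau_c(\mathbf x)=\min_i\big(\tau_i+|\mathbf x-\mathbf x_i|\big).
\tag{2.2}
$$
Fictitious events inside existing bubbles never attain the minimum, so they may be kept. The survival probability is the standard one [9],
$$
F(\tau)=e^{-I(\tau)},\qquad I(\tau)=\frac{4\pi}{3}\int^{\tau}d\mu(\tau')\,(\tau-\tau')^3 .
\tag{2.3}
$$
Two consequences will be used repeatedly. The variable $I(\tau_c)$ is exponentially distributed with unit mean, and $|\nabla\tau_c|=1$ almost everywhere. Brackets $\langle\cdots\rangle$ denote averages over $\mathbf x$, and $t_c$ is the cosmic time corresponding to $\tau_c$.

The local reheating map of Ref. [4] sets $\rho_R(T_{\rm post})=\rho_R(T_{\rm pre})+\rho_V$ at $t_c$. The entropy per baryon is then proportional to $S(t_c)=a^3s_R(T_{\rm post})$, and $Y_B\propto1/S$. With the enthalpy density $w$, we have $ds_R/s_R=d\rho_R/w$ and $\dot\rho_R=-3Hw_{\rm pre}$, so
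$$
\frac{d\ln S}{dt_c}=3H\left(1-\frac{w_{\rm pre}}{w_{\rm post}}\right)=\frac{3H\alpha}{1+\alpha}\le3H_V .
\tag{2.4}
$$
The second form holds if the number of degrees of freedom $g_*$ is constant across the transition, which we assume at finite $\alpha$. For $\alpha\to\infty$ the rate is $3H_V$ for any $g_*(T)$.

The two-point statistics are fixed by the single function $I(\tau)$. Appendix A shows that any monotonic field $f(\tau_c(\mathbf x))$ of finite variance has the connected correlation function
$$
\xi_f(r)=\int d\tau_1d\tau_2\,f'(\tau_1)f'(\tau_2)F(\tau_1)F(\tau_2)\left[e^{J(\tau_1,\tau_2,r)}-1\right].
\tag{2.5}
$$
Writing $\delta=\tau_2-\tau_1$ and $\tau_-=(\tau_1+\tau_2-r)/2$, the exponent is
$$
J=\begin{cases}
I(\tau_-)+\dfrac{r^2-\delta^2}{4r}\,I'(\tau_-), & |\delta|<r,\\[2mm]
I\big(\min(\tau_1,\tau_2)\big), & |\delta|\ge r .
\end{cases}
\tag{2.6}
$$
For $f=1/S$, the Fourier transform of Eq. (2.5) is the nonlinear spectrum of $Y_B$ as imprinted by the transition. It holds for any nucleation history and includes the expansion exactly.

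Because $|\nabla\tau_c|=1$, the mean squared wavenumber of this spectrum is $\langle f'^2\rangle/{\rm Var}f$. A fast exponential transition has ${\rm Var}\,t_c=\pi^2/(6\beta^2)$, so the rms physical wavenumber is $\sqrt6\,\beta/\pi=2.3\,k_{\rm th}$. This explains the cutoff sensitivity found in Ref. [4].

We next identify the variance relevant to BBN. The average over $\mathbf x$ weights each element by its baryon number, whereas the deuterium bound refers to a volume average at BBN [1, 3]. By then the temperature is uniform, so the volume of an element is proportional to its entropy. The volume average of $Y_B^m$ is thus proportional to $\langle S^{1-m}\rangle/\langle S\rangle$, and the relative variance before diffusion is
$$
\epsilon_0^2=\langle S\rangle\langle S^{-1}\rangle-1 .
\tag{2.7}
$$
This replaces the expression $\langle S^{-2}\rangle/\langle S^{-1}\rangle^2-1$ of Ref. [4], with which it agrees only at leading order. For two independent copies $S_1$ and $S_2$,
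$$
\epsilon_0^2=\big\langle\cosh\ln(S_1/S_2)\big\rangle-1\ \ge\ {\rm Var}(\ln S).
\tag{2.8}
$$

Strictly local reheating is more than a lower bound requires. Let $\hat S(\mathbf x)>0$ be the true final entropy per baryon, which may depend on the whole bubble configuration. Define $\hat s=\hat S/\langle\hat S\rangle$ and $s=S/\langle S\rangle$, and suppose that
$$
\langle\hat s\,\Theta(t-t_c)\rangle\le\langle s\,\Theta(t-t_c)\rangle\quad\text{for all }t .
\tag{2.9}
$$
In words, the fluid converted before any given time receives no larger share of the entropy than in the local map.

Since $s^{-2}$ decreases with $t_c$, it is a constant plus a positive superposition of these step functions. Hence $\langle\hat s/s^2\rangle\le\langle1/s\rangle$. The Cauchy–Schwarz inequality gives $\langle1/s\rangle^2\le\langle1/\hat s\rangle\langle\hat s/s^2\rangle$, and therefore
$$
\hat\epsilon^2\equiv\langle1/\hat s\rangle-1\ \ge\ \epsilon_0^2 .
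\tag{2.10}
$$
The local map is thus the least inhomogeneous outcome compatible with Eq. (2.9).

Condition (2.9) can be verified when the heat deposited in each element is small compared with its radiation energy. Fluid velocities are then $O(\alpha)$, so advection and the dissipation of flows affect the entropy only at $O(\alpha^2)$. At first order, the entropy gained is proportional to the comoving energy deposited.

A luminal wall carries this comoving energy along its normal. Up to the collision point, $\tau_c$ increases along that path. Energy deposited anywhere on it therefore goes to an element that converts later than the one that released it, which proves Eq. (2.9) at this order.

We now include diffusion. Flows after the transition deform the spectrum (2.5), so we assume nothing about its final shape. Let $\Delta^2(k)$ be the dimensionless spectrum of $\delta Y_B/\bar Y_B$ after these flows, with $a=1$ at $T_0=1$ MeV. Then
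$$
\hat\epsilon^2=\int d\ln k\,\Delta^2,\qquad
G^2\equiv\int d\ln k\,k^2\Delta^2,\qquad
\epsilon_{\rm BBN}^2=\int d\ln k\,\Delta^2\,\mathcal T_p^2(k),
\tag{2.11}
$$
where $\mathcal T_p$ is the proton transfer function of Ref. [1], normalized to $\mathcal T_p(0)=1$. An adiabatic flow can change the rms gradient $G$, but it cannot change $\hat\epsilon$.

The diffusion equations of Ref. [1] describe a nucleon in Brownian motion that switches between neutron and proton states at position-independent rates. For a fixed switching history, its displacement is Gaussian with some variance $\sigma^2$ per axis. Thus $\mathcal T_p$ is an average of $e^{-k^2\sigma^2/2}$ over histories. It decreases with $k$, and both $\ln\mathcal T_p$ and $\mathcal T_p^2$ are convex in $k^2$. Jensen's inequality and Eq. (2.10) give
$$
\epsilon_{\rm BBN}\ \ge\ \hat\epsilon\,\mathcal T_p(G/\hat\epsilon)\ \ge\ \epsilon_0\,\mathcal T_p(G/\epsilon_0).
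\tag{2.12}
$$

To set the scale of $G$, define $T_V$ by $\rho_R(T_V)=\rho_V$, and let $a_V=(T_0/T_V)[g_{*s}(T_0)/g_{*s}(T_V)]^{1/3}$. For $\alpha\gg1$, $T_V$ is the reheating temperature $T_{\rm RH}$. By Eq. (2.4) and $|\nabla\tau_c|=1$, local reheating imprints a physical gradient $|\nabla\ln Y_B|\le3H_V$. Since $T_{\rm post}\ge T_V$, elements that expand without distortion have $G\le3a_VH_V\sqrt{1+\epsilon_0^2}$.

We define the amplification factor $K$ of the actual field by $G=3Ka_VH_V\sqrt{1+\epsilon_0^2}$. Equation (2.12) becomes
$$
\boxed{\ \epsilon_{\rm BBN}\ \ge\ \epsilon_0\,\mathcal T_p\!\left(3Ka_VH_V\sqrt{1+\epsilon_0^{-2}}\right)\ }
\tag{2.13}
$$
Given Eq. (2.9), the sub-bubble dynamics enters only through $K$. The right-hand side increases with $\epsilon_0$, so any lower bound on $\epsilon_0$ may be inserted.

Developed turbulence could make $K$ very large, and we cover this case with a second inequality. Assume local reheating, and let the fluid then be mixed completely within parcels. The parcels may have any shape and any correlation with the bubbles. We require only that each draws its material from a set of diameter at most $D$, measured with the line element $a(t_c(\mathbf x))|d\mathbf x|$.

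By Eq. (2.4), the extreme initial values of $Y_B$ in a parcel obey $Y_+/Y_-\le e^{3H_VD}$. Mixing replaces $Y_B$ by its entropy-weighted parcel mean $\overline Y$. Averaging $(Y_+-Y_B)(Y_B-Y_-)\ge0$ gives the Kantorovich inequality,
$$
\overline{Y^2}\le(Y_++Y_-)\overline Y-Y_+Y_-\le\frac{(Y_++Y_-)^2}{4Y_+Y_-}\,\overline Y^{\,2}.
$$
Summing over parcels, the variance left after mixing satisfies
$$
1+\epsilon_{\rm mix}^2\ \ge\ \frac{1+\epsilon_0^2}{\cosh^2(3H_VD/2)} .
\tag{2.14}
$$

For comparison with Ref. [4], we adopt the same $1\sigma$ deuterium criterion, which is based on Ref. [1]:
$$
\epsilon_{\rm BBN}<0.28 .
\tag{2.15}
$$

## 3 Constraints from the baryon inhomogeneity

We first consider $\Gamma\propto e^{\beta t}$ in vacuum domination, where $H=H_V$. Equation (2.3) gives
$$
I(t)=\frac{4\pi\Gamma(t)}{3H^3}\int_0^\infty du\,e^{-\beta u}(1-e^{-Hu})^3
=\frac{8\pi\Gamma(t)}{\beta(\beta+H)(\beta+2H)(\beta+3H)} .
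\tag{3.1}
$$
Hence $S\propto e^{3Ht_c}\propto I^{\nu}$ with $\nu=3H/\beta$. Since $I$ is exponentially distributed, $\langle I^m\rangle=\Gamma_E(1+m)$, where $\Gamma_E$ is Euler's gamma function. For $\beta>3H$, Eq. (2.7) yields
$$
\boxed{\ \epsilon_0^2=\Gamma_E(1+\nu)\,\Gamma_E(1-\nu)-1=\frac{\pi\nu}{\sin\pi\nu}-1\ }
\tag{3.2}
$$
to all orders in $H/\beta$. When diffusion is negligible, Eq. (2.15) therefore requires
$$
\beta/H>14.1 .
\tag{3.3}
$$
The tighter threshold $0.19$, quoted in Ref. [7] for one set of nuclear rates, would give $\beta/H>20.5$.

The weighting in Eq. (2.7) matters here. On the same distribution, the baryon-weighted variance is $\Gamma_E(1-2\nu)/\Gamma_E(1-\nu)^2-1$. It diverges at $\beta=6H$ and would overstate the limit as $16.4$. The numbers of Ref. [4] also differ from ours because that work starts nucleation at $\Gamma=H^4$ and uses a volume-averaged background.

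To include diffusion, we use the proton diffusion length $d_p\simeq10^4$ cm, defined by $\mathcal T_p(1/d_p)=e^{-1/2}$ [1]. Monotonicity and the convexity of $\ln\mathcal T_p$ in $k^2$ imply
$$
\mathcal T_p(k)\ge\exp\left[-\tfrac12\max(1,k^2d_p^2)\right].
\tag{3.4}
$$
We take $(a_VH_V)^{-1}\simeq3\times10^7\,{\rm cm}\,({\rm GeV}/T_V)$ [1, 4], which corresponds to $g_*=106.75$ and is conservative for smaller $g_*$. Equation (2.13) then violates Eq. (2.15) whenever
$$
K\,T_V<10^3\,{\rm GeV}\left[\frac{\epsilon_0^2}{1+\epsilon_0^2}\,\ln\frac{\epsilon_0^2}{0.28^2}\right]^{1/2}.
\tag{3.5}
$$
For $\epsilon_0>0.28\sqrt e\simeq0.462$, this follows from Eq. (3.4) alone. For smaller $\epsilon_0$, it uses the Gaussian approximation to $\mathcal T_p$. Table 1 lists both cases.

| $\beta/H$ | 4 | 6 | 8.9 | 10 | 12 | 13 |
|---|---|---|---|---|---|---|
| $\epsilon_0$ | 1.53 | 0.756 | 0.463 | 0.406 | 0.333 | 0.305 |
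| Disfavored for $KT_V/{\rm GeV}$ below | 1500 | 840 | 420 | 320\* | 180\* | 120\* |

*Table 1. Values of Eqs. (3.2) and (3.5). Starred entries use a Gaussian transfer function. The last row scales as $1/d_p$.*

If the fluid is mixed completely on small scales, we use Eq. (2.14), neglecting diffusion between parcels. Its right-hand side is $(\pi\nu/\sin\pi\nu)/\cosh^2(\nu\beta D/2)$. The logarithmic derivative with respect to $\nu$ is at least $2\nu(\pi^2/6-\beta^2D^2/4)$, so this expression increases with $\nu$ for $\beta D<2.56$. Direct evaluation shows that the following ranges are disfavored:
$$
\beta/H\le11.5\quad\text{for } D\le0.5\,k_{\rm th}^{-1},\qquad
\beta/H\le9.2\quad\text{for } D\le0.68\,k_{\rm th}^{-1}.
\tag{3.6}
$$
Even the least favorable mixing across half a bubble separation thus weakens Eq. (3.3) by less than 20%.

We next drop the exponential approximation, which is least reliable for slow transitions, and allow any $\alpha$. Let $n=\int F\,d\mu$ be the comoving number density of bubbles. Define a representative time $t_*$ by
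$$
\Lambda(t_*)^{-3}=\langle\Lambda(t_c)^{-3}\rangle,\qquad \Lambda\equiv\frac{d\ln S}{d\tau_c}=\frac{3aH\alpha}{1+\alpha},
\tag{3.7}
$$
and let $R_*=a(t_*)\,n^{-1/3}$ be the mean bubble separation at that time. Appendix B shows that every nucleation history obeys
$$
\boxed{\ \epsilon_0\ \ge\ 0.594\,\frac{\alpha_*}{1+\alpha_*}\,H_*R_*\ }
\tag{3.8}
$$
Simultaneous nucleation gives the coefficient $0.604$ as $H_*R_*\to0$, so the constant cannot be improved by more than 2%. When diffusion is negligible, BBN requires
$$
\frac{\alpha_*}{1+\alpha_*}\,H_*R_*<0.472 .
\tag{3.9}
$$
This covers Gaussian, constant and multi-peaked rates. Diffusion is restored by inserting Eq. (3.8) into Eq. (2.13).

These bounds become empty for fast transitions, but the inhomogeneity itself need not vanish. Suppose that runaway walls keep the released energy until they collide. Let it then stream on and be deposited after an exponentially distributed distance with mean $\lambda$. For exponential nucleation with $H/\beta\to0$, Appendix C gives, at first order in $\alpha$,
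$$
\hat\epsilon\ \ge\ \frac{3\sqrt6}{4\pi}\,\frac{\alpha}{1+\beta\lambda}\simeq\frac{0.58\,\alpha}{1+\beta\lambda}.
\tag{3.10}
$$
At the same order, local reheating gives $\epsilon_0=(3\pi/\sqrt6)\,\alpha H/\beta$, the scaling found in Ref. [6]. The transport term exceeds it once $\beta/H>6.6\,(1+\beta\lambda)$. Because Eq. (3.10) requires $\alpha\ll\min(1,\beta\lambda)$, we do not convert it into an exclusion at the present deuterium precision.

Finally, we apply the results to the PTA signal. For $T_V\le1$ GeV, a vacuum-dominated exponential transition with $\beta/H\le8.9$ is disfavored unless $K\gtrsim420$. With a Gaussian transfer function, $\beta/H\le13$ is disfavored unless $K\gtrsim120$. For these slow transitions, the conclusion of Ref. [4] that the asymmetry cannot predate the FOPT no longer requires the sub-bubble spectrum to keep its shape. Faster transitions also fit the data, for example $(\alpha,\beta/H)=(55,46)$ in Ref. [10], and we do not exclude them.

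## 4 Discussion and Conclusion

We have derived the nonlinear statistics of the baryon asymmetry imprinted by local reheating, and turned them into BBN bounds without a spectral ansatz or a cutoff. Exponential nucleation in vacuum domination requires $\beta/H>14.1$ when diffusion is negligible. Equations (2.13) and (2.14) limit how far diffusion, distortion and mixing can weaken this result. Equation (3.8) extends the constraint to every nucleation history.

Three uncertainties remain. First, we have not derived Eq. (2.9) for $\alpha\gtrsim1$. It is weaker than the local map assumed in Ref. [4], but it can fail if shocks return enough heat to the bubble interiors.

The junction conditions [11] indicate the possible size of this effect. Across a luminal wall that stores no energy, $\rho-p$ and $w/n_B^2$ are continuous. The radiation density is then multiplied by $1+3\alpha$, and the entropy per baryon by $(1+3\alpha)^{1/4}$. This agrees with the local map at first order, but gives $S\propto a(t_c)$ for $\alpha\gg1$. If all later heating multiplied $S$ by a uniform factor, Eq. (3.2) would apply with $\nu=H/\beta$, and the limit would fall to $4.7$. Deciding between these cases requires nonlinear hydrodynamics.

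Second, we have not computed $K$ or $D$. Our inequalities state how large they must be to evade the bound. Equation (2.14) loses its force when $D$ exceeds roughly one bubble separation, so it does not replace the estimate of Ref. [4] that retains only $k<k_{\rm th}$.

Third, Eq. (2.15) comes from a second-order expansion of the deuterium yield and is only a $1\sigma$ criterion. The full distribution $S\propto I^\nu$ could be passed directly to a BBN calculation to remove that expansion.

## Appendix A: Two-point function

The conditions $\tau_c(\mathbf x_1)>\tau_1$ and $\tau_c(\mathbf x_2)>\tau_2$ hold exactly when the union of the two past cones contains no nucleation event. This has probability $F(\tau_1)F(\tau_2)e^{J}$, where $J$ is the expected number of events in their intersection. The construction is familiar from nucleation theory and gravitational-wave calculations [12, 13].

For $|\delta|\ge r$, one cone contains the other, which gives the second line of Eq. (2.6). Otherwise the cones overlap only at times $\tau'=\tau_--z$ with $z>0$. Their sections are balls with $R_1+R_2=r+2z$ and $R_2-R_1=\delta$. The overlap volume is
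$$
\frac{\pi(R_1+R_2-r)^2\left[r^2+2r(R_1+R_2)-3\delta^2\right]}{12r}
=\frac{4\pi}{3}z^3+\frac{r^2-\delta^2}{4r}\,4\pi z^2 .
\tag{A.1}
$$
Integrating against $d\mu$ gives the first line of Eq. (2.6).

For any fixed $\tau_0$, we can write
$$
f(\tau_c)=f(\tau_0)+\int d\tau\,f'(\tau)\left[\Theta(\tau_c-\tau)-\Theta(\tau_0-\tau)\right].
$$
The covariance of the step functions at the two points is $F(\tau_1)F(\tau_2)(e^J-1)$. This gives Eq. (2.5), an instance of Hoeffding's covariance identity [14].

## Appendix B: Bound for an arbitrary nucleation history

Let $\mu(\tau)=\int^\tau d\mu$. Since $F(\tau)$ is the probability that $\tau_c>\tau$, we have $n=\langle\mu(\tau_c)\rangle$. Hölder's inequality applied to Eq. (2.3) gives
$$
I'=4\pi\int^\tau d\mu\,(\tau-\tau')^2\le(36\pi\mu)^{1/3}I^{2/3}.
\tag{B.1}
$$
Regard $L=\ln S$ as a function of $I$, and set $X=\mu/\Lambda^3$. Then
$$
\frac{dL}{dI}=\frac{\Lambda}{I'}\ge(36\pi X)^{-1/3}I^{-2/3}.
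\tag{B.2}
$$

We bound the variance of $L$ through its covariance with a test function, a standard device [15]. Choose $g(I)=I^{3/4}-\tfrac34I^{-1/4}$. It satisfies
$$
g\,e^{-I}=-\frac{d}{dI}\left(I^{3/4}e^{-I}\right),\qquad\langle g\rangle=0,\qquad\langle g^2\rangle=\frac{9\sqrt\pi}{16}.
$$
The Cauchy–Schwarz inequality, an integration by parts and Eq. (B.2) yield
$$
\frac{3\pi^{1/4}}4\sqrt{{\rm Var}L}\ \ge\ \langle Lg\rangle=\left\langle I^{3/4}\frac{dL}{dI}\right\rangle\ \ge\ (36\pi)^{-1/3}\langle I^{1/12}X^{-1/3}\rangle .
\tag{B.3}
$$
A second use of Hölder's inequality gives
$$
\Gamma_E(17/16)=\langle I^{1/16}\rangle\le\langle I^{1/12}X^{-1/3}\rangle^{3/4}\langle X\rangle^{1/4}.
\tag{B.4}
$$

Since $\alpha\propto a^4$, the function $\Lambda\propto a^3/\sqrt{1+\alpha}$ increases with time. Thus $\mu$ is nondecreasing while $\Lambda^{-3}$ decreases, and their covariance is nonpositive. It follows that $\langle X\rangle\le n\,\Lambda(t_*)^{-3}$. Combining this with Eqs. (2.8), (B.3) and (B.4),
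$$
\epsilon_0\ \ge\ \frac{4\,\Gamma_E(17/16)^{4/3}}{\pi^{1/4}(36\pi)^{1/3}}\;\frac{\alpha_*}{1+\alpha_*}H_*R_* .
\tag{B.5}
$$
With $\Gamma_E(17/16)^{4/3}=0.9570$, the coefficient is $0.5946$, which proves Eq. (3.8).

For simultaneous nucleation at $\tau_0$, $I=\tfrac{4\pi}3n(\tau-\tau_0)^3$. As $H_*R_*\to0$, we have $\epsilon_0\to\Lambda\sqrt{{\rm Var}\,\tau_c}$. The coefficient is then $3(3/4\pi)^{1/3}[\Gamma_E(5/3)-\Gamma_E(4/3)^2]^{1/2}=0.604$.

## Appendix C: Energy carried by runaway walls

We neglect the expansion, set $\beta=1$, and choose the origin of time so that $I=e^t$. Collided wall elements stream freely, as in the bulk-flow model [16]. They deposit their energy after a distance $u$ with probability density $W(u)=e^{-u/\lambda}/\lambda$. Let $\rho_V\,q(\mathbf x)$ be the total deposited energy density, so that $\langle q\rangle=1$. At first order, $\hat S\propto1+\tfrac34\alpha q$ and $\hat\epsilon=\tfrac34\alpha\sqrt{{\rm Var}\,q}$. We bound ${\rm Var}\,q$ through the covariance of $q$ with $t_c$.

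Each point $\mathbf x$ is converted by a wall with some radius $r(\mathbf x)$ and outward normal $\mathbf n(\mathbf x)$. A wall element that collides at radius $r_c$ carries the energy $\rho_Vr_c^3/3$ per solid angle. For any Lipschitz function $\phi$ along its ray,
$$
\frac{r_c^3}{3}\,\phi(r_c+u)=\int_0^{r_c}r^2dr\left(1+\frac r3\,\partial_u\right)\phi(r+u).
\tag{C.1}
$$
The uncollided ray segments cover space exactly once. Summing over them with $\phi=t_c$ gives
$$
\langle q\,t_c\rangle=\int_0^\infty du\,W(u)\left\langle\left(1+\frac{r}{3}\,\partial_u\right)t_c(\mathbf x+u\mathbf n)\right\rangle .
\tag{C.2}
$$

Condition on $t_c(\mathbf x)=t$ and on $\mathbf n$. The radius $r$ then has density $r^2e^{-r}/2$, with mean 3. The converting bubble reaches $\mathbf x+u\mathbf n$ at time $t+u$, whatever the value of $r$. The other events form an independent Poisson process outside the past cone of $(t,\mathbf x)$. Hence $r$ is independent of $t_c(\mathbf x+u\mathbf n)$ for $u\ge0$.

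Define $m(u)=\langle t_c(\mathbf x+u\mathbf n)-t_c(\mathbf x)\rangle$. Since $m(0)=0$,
$$
{\rm Cov}(q,t_c)=\int_0^\infty du\,W\,(m+m')=\left(1+\frac1\lambda\right)\int_0^\infty du\,W\,m .
\tag{C.3}
$$

The time difference in $m(u)$ lies in $[-u,u]$. For $|\delta|<u$, it exceeds $\delta$ with conditional probability $\exp[-I(t+\delta)+J(t,t+\delta,u)]$. Using Eq. (2.6) and averaging over the exponential variable $I(t)$, this probability becomes
$$
P(\delta)=\frac1{1+e^{\delta}-e^{\delta/2}C},\qquad C=e^{-u/2}\left(1+\frac{u^2-\delta^2}{4u}\right).
\tag{C.4}
$$
Therefore
$$
m(u)=\int_0^ud\delta\,[P(\delta)+P(-\delta)-1]=\int_0^u\frac{C\,d\delta}{2\cosh(\delta/2)-C}\ \ge\ u\,e^{-u},
\tag{C.5}
$$
where we used $C\ge e^{-u/2}$ and $\cosh(\delta/2)\le\cosh(u/2)$.

Equation (C.3) now gives ${\rm Cov}(q,t_c)\ge1/(1+\lambda)$. With ${\rm Var}\,t_c=\pi^2/6$, the Cauchy–Schwarz inequality yields $\sqrt{{\rm Var}\,q}\ge\sqrt6/[\pi(1+\lambda)]$. Restoring $\beta$ gives Eq. (3.10).

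## References

1. H. Bagherian, M. Ekhterachian and S. Stelzl, *The bearable inhomogeneity of the baryon asymmetry*, arXiv:2505.15904.
2. NANOGrav Collaboration, *The NANOGrav 15-year Data Set: Search for Signals from New Physics*, arXiv:2306.16219.
3. A. Azatov and B. Missoni, *Bounds from D/H on baryogenesis models*, arXiv:2604.11203.
4. M. Tanaka, *Big Bang Nucleosynthesis as a Probe of First-Order Phase Transitions*, arXiv:2609.28348.
5. G. Elor, R. Jinno, S. Kumar, R. McGehee and Y. Tsai, *Finite Bubble Statistics Constrain Late Cosmological Phase Transitions*, arXiv:2311.16222.
6. Elahi et al. (2026), as reported in the note added to Ref. [4].
7. S. Girmohanta, K. Kamada, Y. Nakai and F. Uchida, *Dark Transport Erases Baryon Inhomogeneity from Supercooled Phase Transitions*, arXiv:2609.27978.
8. Y. Gouttenoire, M. Lewicki, P. Toczek and V. Vaskonen, *Linear Perturbation Theory for Cosmological First-Order Phase Transitions*, arXiv:2612.13696.
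9. A. H. Guth and E. J. Weinberg, Phys. Rev. D 23 (1981) 876.
10. T. Bringmann, C. Gordon and C. Tasillo, *Seeing through the fog: astrophysical priors and the evidence for new physics in pulsar timing arrays*, arXiv:2611.23371.
11. J. R. Espinosa, T. Konstandin, J. M. No and G. Servant, *Energy Budget of Cosmological First-order Phase Transitions*, arXiv:1004.4187.
12. K. Sekimoto, Physica A 135 (1986) 328.
13. R. Jinno and M. Takimoto, arXiv:1605.01403. For other nucleation rates and expanding backgrounds, see arXiv:1708.01253, arXiv:2107.01845 and arXiv:2509.16073.
14. E. L. Lehmann, Ann. Math. Statist. 37 (1966) 1137.
15. T. Cacoullos, Ann. Probab. 10 (1982) 799.
16. R. Jinno and M. Takimoto, arXiv:1707.03111; T. Konstandin, arXiv:1712.06869.
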